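\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\nc}{\newcommand}
\nc{\I}{{\mathbf 1}}
\nc{\bM}{{\mathbf M}_1}
\nc{\R}{{\mathbb R}}
\nc{\N}{{\mathbb N}}
\nc{\BX}{{\mathbb X}}
\nc{\BK}{{\mathbb K}}
\nc{\cX}{{\mathcal X}}
\nc{\BP}{\mathbb{P}}
\nc{\BE}{\mathbb{E}}
\nc{\Be}{{\mathrm{Beta}}}
\nc{\Var}{\operatorname{Var}}
\nc{\Ent}{\operatorname{Ent}}
\nc{\tN}{\tilde N}

\numberwithin{equation}{section}

\begin{document}

\title{A Minkowski inequality for the Dirichlet process and the Pitman-Yor process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We prove a sharp infimum-convolution inequality for the Pitman-Yor process
on a Borel space, for all parameters $0\le\alpha<1$ and $\theta>-\alpha$.
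It compares means of orders $\alpha$ and $-\theta$, and its cost is the
R\'enyi divergence of order $1+\alpha$. The proof represents the process as a
limit of measures on convex cones, for which we establish a Minkowski inequality.
We obtain Gaussian concentration with constants that do not depend on the base
measure and, for $\theta>0$, a sharp transport-entropy inequality. The same
construction gives an entropy inequality, sharp for the Dirichlet process,
which replaces the logarithmic Sobolev inequality that is known to fail.
Finally we characterize the Dirichlet process as an extremal case.
\end{abstract}

\bigskip

\noindent
{\bf Keywords:}
Dirichlet process, Pitman-Yor process, Poisson process, transport inequality,
concentration of measure, R\'enyi divergence, log-concavity

\vspace{0.1cm}
\noindent
{\bf AMS MSC 2020:} 60G57, 60E15, 52A40

\section{Introduction}\label{intro}

The Dirichlet process \cite{Ferguson73} and its two-parameter extension
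\cite{PitmanYor97} are the standard models for a random discrete probability measure.
We consider them on a Borel space $(\BX,\cX)$ and write $\bM=\bM(\BX)$ for the space of
probability measures on $\BX$, with its usual $\sigma$-field. We abbreviate
$\mu(g):=\int g\,d\mu$.

Fix $\nu\in\bM$, $\alpha\in[0,1)$ and $\theta>-\alpha$.
A random measure $\zeta$ is a {\em Pitman-Yor process} with parameters
$(\alpha,\theta,\nu)$ if
\begin{align}\label{stick}
\zeta\overset{d}{=}\sum^\infty_{n=1}W_n\prod^{n-1}_{i=1}(1-W_i)\,\delta_{X_n},
\end{align}
where all the variables on the right are independent, $X_n$ has distribution $\nu$
and $W_n$ has distribution $\Be(1-\alpha,\theta+n\alpha)$. We denote the distribution
of $\zeta$ by $\Pi$. The case $\alpha=0$ is the {\em Dirichlet process} with parameter
measure $\theta\nu$.

The Dirichlet process satisfies the Mecke-type equation
\begin{align}\label{Mecke}
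\BE\int f(\zeta,x)\,\zeta(dx)
=\BE\iint f((1-u)\zeta+u\delta_x,x)\,\Be(1,\theta)(du)\,\nu(dx)
\end{align}
for measurable $f\ge 0$, and is characterized by it; see \cite{Last20,SchiLyt23}.
In \cite{LastPicker26} this equation is the starting point of a stochastic calculus,
modelled on those of Gaussian and Poisson processes. Call $F\colon\bM\to\R$ a
{\em cylinder function} if $F(\mu)=f(\mu(B_1),\ldots,\mu(B_m))$ for a partition of $\BX$
into nonempty measurable sets $B_1,\dots,B_m$ and a function $f$ of class $C^2$ near the unit simplex.
Its {\em gradient} is the derivative along the perturbation appearing in \eqref{Mecke},
$$
\nabla_xF(\mu):=\frac{d}{du}F((1-u)\mu+u\delta_x)\Big|_{u=0}.
$$
Note that $\mu(\nabla F(\mu))=0$. It was proved in \cite{Stannat00}, and again in
\cite{LastPicker26}, that the Dirichlet process satisfies the Poincar\'e inequality
\begin{align}\label{Poincare}
\theta\Var F(\zeta)\le \BE\int(\nabla_xF(\zeta))^2\,\zeta(dx).
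\end{align}
In the Gaussian case the next step would be the logarithmic Sobolev inequality, which
yields Talagrand's transport inequality and Gaussian concentration
\cite{Talagrand96,OttoVillani00,BGL01}. However, \cite{Stannat00} also shows that this
inequality fails whenever $\nu$ has infinite support. In this paper we find an inequality
which does hold, for every base measure and for all Pitman-Yor parameters.

For $\mu,\mu'\in\bM$ with densities $g,g'$ with respect to a measure $\lambda$, the
{\em R\'enyi divergence} of order $r\in(0,\infty)\setminus\{1\}$ is
$$
D_r(\mu\|\mu'):=\frac{1}{r-1}\log\int g^r(g')^{1-r}\,d\lambda,
$$
to be read as $\infty$ if $r>1$ and $\mu\not\ll\mu'$. We let $D_1$ be the relative entropy.
We shall use that $D_r$ is nonnegative and nondecreasing in $r$, that it does not increase when
both measures are replaced by their images under a measurable map, and that on a Polish space it is
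jointly lower semicontinuous for weak convergence; see \cite{ErvenHarremoes14}.
For a measurable $F\colon\bM\to(-\infty,\infty]$, bounded from below, we define
\begin{align}\label{Q}
QF(\mu):=\inf_{\mu'\in\bM}\big\{F(\mu')+D_{1+\alpha}(\mu\|\mu')\big\}.
\end{align}
The sets $\{QF<c\}$ are analytic, so that $QF$ is universally measurable.
We also define the means
$$
m_r(F):=\frac1r\log\BE e^{rF(\zeta)},\quad r\ne 0,\qquad m_0(F):=\BE F(\zeta).
$$
They are nondecreasing in $r$, and strictly increasing if $F(\zeta)$ is bounded and not
almost surely constant. Our main result is the following.

\begin{theorem}\label{tmain} Let $\zeta$ be a Pitman-Yor process with parameters
$(\alpha,\theta,\nu)$. Then
\begin{align}\label{main}
m_\alpha(QF)\le m_{-\theta}(F)
\end{align}
for all measurable $F\colon\bM\to(-\infty,\infty]$ which are bounded from below.

If $\nu$ is diffuse, or if $\alpha=0$ and $\nu$ is not a Dirac measure, then equality holds
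for some bounded $F$ such that neither $F(\zeta)$ nor $QF(\zeta)$ is almost surely constant.
In these cases the order $\alpha$ of the left-hand mean cannot be raised, and the
order $-\theta$ of the right-hand mean cannot be lowered.
\end{theorem}

Since $QF\le F$, an inequality of the form \eqref{main} has content only if $-\theta<\alpha$.
This is exactly the range in which the process exists.

For the Dirichlet process, Theorem \ref{tmain} says that
every probability measure $\Lambda$ on $\bM$ is the distribution of some $\zeta'$,
coupled with $\zeta$ in such a way that
\begin{align}\label{T2}
\theta\,\BE D_1(\zeta\|\zeta')\le D_1(\Lambda\|\Pi).
\end{align}
This implies \eqref{Poincare}. It also implies the bound
$\BP(F(\zeta)\ge\BE F(\zeta)+r)\le e^{-\theta r^2}$ for every measurable $F$ which is
$1$-Lipschitz for the spherical Hellinger distance. Our method shows further that the
logarithmic Sobolev inequality survives under a one-sided condition on the gradient.
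With $\Ent(Z):=\BE Z\log Z-\BE Z\log\BE Z$, we have for cylinder functions $G$ that
\begin{align}\label{LSI}
\Ent\big(e^{G(\zeta)}\big)\le\frac1\theta\,\BE\, e^{G(\zeta)}\int(\nabla_xG(\zeta))^2\,\zeta(dx)
\qquad\text{if }\nabla G\le\theta .
\end{align}
The Pitman-Yor versions of these statements are Theorems \ref{ttransport}, \ref{tconc}
and \ref{tentropy}.

Theorem \ref{tmain} is an analogue of the hypercontractivity of the Gaussian
infimum convolution proved in \cite{BGL01}. If $\alpha=0$ and $\BX$ is finite, then $\Pi$ is
log-concave in logarithmic coordinates, and \eqref{T2} and \eqref{LSI} can be derived from the
general results on log-concave measures in \cite{BobkovLedoux00,Cordero17}. We have not found
them stated for the Dirichlet process. The sub-Gaussian bounds of \cite{MarchalArbel17}
concern linear functionals, and the transport inequalities of \cite{GHP21} concern
point processes. For $\alpha>0$, a logarithmic Sobolev inequality is known for the ranked
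weights without their locations \cite{FSWX11}. For the diffusion with $\alpha=1/2$ constructed
in \cite{FengSun19}, a super Poincar\'e inequality holds with finitely many types and fails with
infinitely many \cite{Zhang18}. Other reversible dynamics were found in \cite{FengSun26}.
We know of no earlier transport inequality for the Pitman-Yor process.

The proof rests on one observation. If the individual atom sizes are raised to the power $-\alpha$, then
the Pitman-Yor process becomes a limit of log-concave measures on cones, weighted by a power
of a concave homogeneous function, and the tangent planes of this function produce the
R\'enyi divergence. We explain this in Section \ref{sPoisson}. Section \ref{scones} contains
the convex geometry, which relies on a theorem of \cite{Ball88} and its recent extension in
\cite{Langharst26}. Theorem \ref{tmain} is proved in Sections \ref{sproof} and \ref{sequal}.
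Sections \ref{stransport} and \ref{sentropy} treat transport, concentration and entropy.
In Section \ref{schar} we return to the theme of \cite{Last20} and characterize the
Dirichlet process.

\section{The Poisson representation}\label{sPoisson}

In this section we assume that $\alpha>0$ and put $a:=\theta/\alpha$, so that $a>-1$.
Let $\eta=\sum_n\delta_{(X_n,Y_n)}$ be a Poisson process on $\BX\times(0,\infty)$ with
intensity measure $\nu(dx)\,dy$, and define
$$
L:=\Big(\sum_n Y_n^{-1/\alpha}\Big)^{-\alpha},\qquad
\xi:=\sum_n(L/Y_n)^{1/\alpha}\,\delta_{X_n}.
$$
By \cite[Propositions 10 and 14]{PitmanYor97} and the marking theorem for Poisson processes,
we have $0<\BE L^a<\infty$ and
\begin{align}\label{rep}
\BE f(\zeta)=\frac{\BE L^af(\xi)}{\BE L^a}
\end{align}
for all bounded measurable $f\colon\bM\to\R$.

Suppose now that $\BX=\{1,\ldots,m\}$ and that $\nu_j:=\nu\{j\}>0$ for all $j$.
Let $Y_{j,1}<Y_{j,2}<\cdots$ be the points of $\eta(\{j\}\times\cdot)$. Given $n\in\N$,
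the vector $Y:=(Y_{j,i})_{j\le m,i\le n}$ has a density proportional to $e^{-\ell(y)}$
on the open convex cone $C\subset\R^{mn}$, where
$$
C:=\{y:0<y_{j,1}<\cdots<y_{j,n}\text{ for all }j\},\qquad
\ell(y):=\sum^m_{j=1}\nu_jy_{j,n}.
$$
For an index $k=(j,i)$ we write $x_k:=j$. For $y\in C$ we define
$$
N(y):=\Big(\sum_ky_k^{-1/\alpha}\Big)^{-\alpha},\qquad
p_k(y):=\Big(\frac{N(y)}{y_k}\Big)^{1/\alpha},\qquad
\mu_y:=\sum_kp_k(y)\,\delta_{x_k}.
$$
Then $p(y):=(p_k(y))_k$ is a probability vector, and $\mu_y\in\bM$ is its image under
$k\mapsto x_k$. Let $\Pi_n$ be the probability measure on $\bM$ given by
\begin{align}\label{Pin}
\int f\,d\Pi_n:=\frac{\BE N(Y)^af(\mu_Y)}{\BE N(Y)^a}.
\end{align}

\begin{lemma}\label{lapprox} Let $\BX$ be finite. Then $\Pi_n\to\Pi$ weakly as $n\to\infty$.
Moreover, $\Pi$ is weakly continuous as a function of $(\alpha,\theta)$ on the whole
range $0\le\alpha<1$, $\theta>-\alpha$.
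\end{lemma}
{\em Proof.} Almost surely $N(Y)\downarrow L$ and $\mu_Y\to\xi$ as $n\to\infty$.
Since $L\le N(Y)\le Y_{1,1}$, dominated convergence and \eqref{rep} give the first assertion.
For the second we realize each $W_n$ in \eqref{stick} as the quantile transform of a fixed uniform
variable. Along a convergent sequence of parameters every weight then converges almost surely.
The weights always sum to one, so they converge in $\ell^1$.\qed

\begin{lemma}\label{lkey} The function $N$ is concave and homogeneous of degree one, and
\begin{align}\label{key}
\langle\nabla N(y),y'\rangle=N(y')\exp\big[\alpha D_{1+\alpha}(p(y)\|p(y'))\big],\quad y,y'\in C.
\end{align}
\end{lemma}
{\em Proof.} We have $\partial_kN(y)=p_k(y)^{1+\alpha}$ and $y'_k=N(y')p_k(y')^{-\alpha}$,
which gives \eqref{key}. Hence $N(y')=\min_y\langle\nabla N(y),y'\rangle$ is a
minimum of linear functions of $y'$.\qed

\bigskip

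Divergences formed from the tangent planes of a concave function, as in \eqref{key},
are studied in \cite{PalWong18}.

\section{A Minkowski inequality on cones}\label{scones}

Throughout this section $a>-1$ and $a\ne 0$. For a positive random variable $R$ we write
$\|R\|_a:=(\BE R^a)^{1/a}$. This quantity is nondecreasing in the stochastic order.

The following lemma is due to \cite{Ball88} for $a>0$. The extension to $a<0$, and the idea
of obtaining it from Pr\'ekopa's theorem, are due to \cite{Langharst26}. We include a proof
of the version that we need. Pr\'ekopa's theorem \cite{Prekopa73} states that marginals of log-concave
functions are log-concave. It implies that convolutions of log-concave functions are log-concave, and that
a log-concave density defines a log-concave measure.

\begin{lemma}\label{lBall} Let $\Psi\colon\R^2\to(0,1]$ be log-concave and nonincreasing in both
arguments. Assume that $\Psi(0)=1$ and that $\Psi(s,t)\le c\exp[-(s^++t^+)/c]$ for some $c>0$.
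For $x\in[0,\infty)^2\setminus\{0\}$ let $R_x$ be a random variable with
$\BP(R_x>u)=\Psi(ux)$, $u\ge 0$. Then $M(x):=1/\|R_x\|_a$ is finite, positive,
homogeneous of degree one and convex.
\end{lemma}
{\em Proof.} Homogeneity is clear. We have $M=I^{-1/a}$, where
\begin{align}\label{I}
I(x):=a\int_0^\infty u^{a-1}\big(\Psi(ux)-\I\{a<0\}\Psi(0)\big)\,du.
\end{align}
Since $\log\Psi$ is finite and concave, $\Psi$ is locally Lipschitz. Therefore $I$ is
finite, positive and continuous, and it suffices to prove convexity on $(0,\infty)^2$.

We convolve $\Psi$ with a smooth log-concave probability density supported in a small ball around $0$.
This preserves log-concavity, monotonicity, the exponential decay and local Lipschitz bounds.
By dominated convergence, the resulting functions \eqref{I} tend to $I$ as the ball shrinks.
We may therefore assume that $\Psi$ is smooth and that its derivatives decay in the same
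way as $\Psi$. The normalization $\Psi(0)=1$ will not be used again.

Fix $x\in(0,\infty)^2$ and $v\in\R^2$, and denote directional derivatives of $\Psi$ by subscripts.
Integration by parts gives $I:=I(x)=-\int_0^\infty u^a\Psi_x(ux)\,du>0$. Put
$$
B:=\int_0^\infty u^a\Psi_v(ux)\,du,\qquad A:=\int_0^\infty u^{a+1}\Psi_{vv}(ux)\,du.
$$
The first two derivatives of \eqref{I} in direction $v$ are $aB$ and $aA$. Hence the second
derivative of $M$ in this direction equals
\begin{align}\label{second}
I^{-1/a-2}\big((a+1)B^2-IA\big).
\end{align}
Since $\int_0^\infty u^{a+1}\Psi_x(ux)\,du<0$, we can choose $b\in\R$ such that $w:=v+bx$ satisfies
$\int_0^\infty u^{a+1}\Psi_w(ux)\,du=0$. As $a+1>0$, Pr\'ekopa's theorem shows that
$$
g(t):=\int_0^\infty u^{a+1}\Psi(ux+tw)\,du
$$
is log-concave. We have $g'(0)=0$ and therefore $g''(0)\le 0$. Expanding $\Psi_{ww}$ and
integrating by parts in $u$, we obtain
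$$
0\ge g''(0)=A-2b(a+1)B+b^2(a+1)I.
$$
Thus $A\le(a+1)(2bB-b^2I)\le(a+1)B^2/I$, and \eqref{second} is nonnegative.\qed

\begin{proposition}\label{pMink} Let $Y$ be a random element of an open convex cone $C\subset\R^d$,
with a log-concave density which is positive on $C$. Let $N,\tN\colon C\to(0,\infty)$ be continuous and
homogeneous of degree one, with $\log(\tN/N)$ bounded. Assume that $N$ is concave and differentiable
and that $N(Y)$ has a finite exponential moment. Let $\Phi\colon C\to[0,\infty)$ be bounded and measurable with
\begin{align}\label{support}
\langle\nabla N(y),y'\rangle\ge\Phi(y)\tN(y'),\quad y,y'\in C.
\end{align}
Then
\begin{align}\label{Mink}
\frac{\BE\,\Phi(Y)N(Y)^a}{\BE N(Y)^a}\le\frac{\|N(Y)\|_a}{\|\tN(Y)\|_a}.
\end{align}
\end{proposition}
{\em Proof.} Concavity and homogeneity give $N(y+y')\ge N(y)+N(y')$ and
$\langle\nabla N(y),y'\rangle\ge N(y')$, with equality in the latter for $y'=y$.
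Let $K:=\{y\in C:N(y)\ge 1\}$ and let $\tilde K$ be the convex hull of $\{y\in C:\tN(y)\ge 1\}$.
For $s,t\ge 0$ we define the nonempty open convex set
$$
K(s,t):=sK+t\tilde K+C\subset C .
$$
It decreases in $s$ and in $t$, and $(1-\lambda)K(x)+\lambda K(x')=K((1-\lambda)x+\lambda x')$
for $x,x'\in[0,\infty)^2$ and $\lambda\in(0,1)$. Since the distribution of $Y$ is log-concave, the function
$$
\Psi(s,t):=\BP(Y\in K(s^+,t^+)),\quad (s,t)\in\R^2,
$$
is log-concave, positive and nonincreasing in both arguments, with $\Psi(0)=1$.
If $\tN\le bN$, then $N\ge 1/b$ on $\tilde K$, so that $K(s,t)\subset\{N>s+t/b\}$.
This gives the decay required in Lemma \ref{lBall}. Hence
\begin{align}\label{subadd}
M(1,\varepsilon)\le M(1,0)+\varepsilon M(0,1),\quad \varepsilon>0.
\end{align}

Let $u>0$. If $\tN(y)>u$, then
$$
y=u\frac{y}{\tN(y)}+\Big(1-\frac{u}{\tN(y)}\Big)y\in K(0,u).
$$
Therefore $M(0,1)\le 1/\|\tN(Y)\|_a$. The same argument shows that $K(u,0)=\{N>u\}$, so that
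$M(1,0)=1/\|N(Y)\|_a$. In particular $\BE N(Y)^a<\infty$.

Next take $y\in K(u,u\varepsilon)$. The linear function $\langle\nabla N(y),\cdot\rangle$ is
positive on $C$, at least $1$ on $K$ and, by \eqref{support}, at least $\Phi(y)$ on $\tilde K$.
Evaluating it at $y$ gives $N(y)>u(1+\varepsilon\Phi(y))$. Therefore
$$
M(1,\varepsilon)\ge\frac{1}{\|N(Y)/(1+\varepsilon\Phi(Y))\|_a}.
$$
Inserting these three facts into \eqref{subadd}, we arrive at
$$
\bigg(\frac{\BE(1+\varepsilon\Phi(Y))^{-a}N(Y)^a}{\BE N(Y)^a}\bigg)^{-1/a}
\le 1+\varepsilon\frac{\|N(Y)\|_a}{\|\tN(Y)\|_a}.
$$
Both sides equal $1$ at $\varepsilon=0$. Comparing their derivatives there yields \eqref{Mink}.\qed

\bigskip

Inequality \eqref{Mink} has the form of Minkowski's first inequality for convex bodies, with
$-a$ in the role of the dimension. The actual dimension $d$ does not enter, which allows us to pass to the limit.

\section{Proof of the inequality in Theorem \ref{tmain}}\label{sproof}

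Assume first that $\BX$ is finite and that $F$ is continuous. Then $QF$ is bounded. It is
also lower semicontinuous, because the infimum in \eqref{Q} is that of a jointly lower semicontinuous
function over a compact set. We can assume that $\nu$ charges every point, since restricting
the infimum to measures on the support of $\nu$ can only increase $QF$.

Let $\alpha>0$ and $\theta\ne 0$. In the setting of Section \ref{sPoisson} we put
$$
\tN(y):=N(y)e^{-\alpha F(\mu_y)},\qquad \Phi(y):=e^{\alpha QF(\mu_y)}.
$$
For $y,y'\in C$ we have
$$
D_{1+\alpha}(p(y)\|p(y'))\ge D_{1+\alpha}(\mu_y\|\mu_{y'})\ge QF(\mu_y)-F(\mu_{y'}).
$$
Hence \eqref{key} implies \eqref{support}. Since $N(Y)\le Y_{1,1}$ has an exponential moment,
Proposition \ref{pMink} applies with $a=\theta/\alpha$. By \eqref{Pin} it says that
$$
\int e^{\alpha QF}\,d\Pi_n\le\Big(\int e^{-\theta F}\,d\Pi_n\Big)^{-\alpha/\theta}.
$$
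Lemma \ref{lapprox} and the lower semicontinuity of $QF$ now give \eqref{main}.

If $\alpha=0$ or $\theta=0$, we choose admissible parameters $(\alpha_k,\theta_k)\to(\alpha,\theta)$
with $\alpha_k>\alpha$ and $\theta_k\ne 0$. Let $\zeta_k$ be the corresponding processes.
Both the divergence and the mean are nondecreasing in their orders. Therefore $m_\alpha(QF)$,
computed for $\zeta_k$ in place of $\zeta$, is at most $-\theta_k^{-1}\log\BE e^{-\theta_kF(\zeta_k)}$.
We let $k\to\infty$ and use the second part of Lemma \ref{lapprox}.
This proves \eqref{main} for finite $\BX$ and continuous $F$.

Next let $\BX$ be the Cantor space $\BK:=\{0,1\}^\N$. Then $\bM$ is a compact metric space under weak
convergence. Denote by $\mu^{(m)}$ the image of $\mu$ under the projection onto $\{0,1\}^m$.
By \eqref{stick}, $\zeta^{(m)}$ is a Pitman-Yor process with parameters $(\alpha,\theta,\nu^{(m)})$.
Suppose that $F(\mu)=f(\mu^{(m)})$ with $f$ continuous, and let $B_j$, $j\in\{0,1\}^m$, be the
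fibres of the projection. Given a probability vector $q$, put $\mu':=\sum_jq_j\,\mu(\cdot\mid B_j)$, where
$\mu(\cdot\mid B_j)$ is any probability measure on $B_j$ if $\mu(B_j)=0$. Then
$D_{1+\alpha}(\mu\|\mu')=D_{1+\alpha}(\mu^{(m)}\|q)$. Hence $QF(\mu)\le Qf(\mu^{(m)})$, and
\eqref{main} holds for $F$. By the Stone-Weierstrass theorem such functions are uniformly dense in the continuous
functions on $\bM$. Since $Q$ and $m_r$ are $1$-Lipschitz for the supremum norm,
\eqref{main} holds for all continuous $F$.

Let $F$ be bounded and lower semicontinuous, and take continuous $F_k\uparrow F$. Given $\mu$,
the infimum defining $QF_k(\mu)$ is attained at some $\mu_k$. Let $\mu'$ be a limit point of $(\mu_k)$.
For each $l\in\N$, lower semicontinuity gives
$$
\lim_{k\to\infty}QF_k(\mu)\ge F_l(\mu')+D_{1+\alpha}(\mu\|\mu').
$$
Letting $l\to\infty$ shows that $QF_k\uparrow QF$. So \eqref{main} holds for $F$ by monotone convergence.

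Let $F$ be bounded and measurable. By Lusin's theorem there are compact sets $A_k\subset\bM$ with
$\Pi(A_k)\to 1$ on which $F$ is continuous. The function $F_k$ which equals $F$ on $A_k$ and $\sup F$
elsewhere is lower semicontinuous, and $F_k\ge F$. Hence
$$
m_\alpha(QF)\le m_\alpha(QF_k)\le m_{-\theta}(F_k)\to m_{-\theta}(F).
$$

A general Borel space can be identified with a Borel subset of $\BK$, and then $\bM(\BX)$ is a Borel subset of
$\bM(\BK)$. If we extend a bounded $F$ by the value $\sup F$, then $QF$ does not change on $\bM(\BX)$.
So \eqref{main} holds for bounded measurable $F$ on any Borel space. Finally, if $F$ is only bounded from below, we apply
this to $F\wedge k$, note that $Q(F\wedge k)=(QF)\wedge k$, and let $k\to\infty$.\qed

\section{Cases of equality}\label{sequal}

In this section we prove the second part of Theorem \ref{tmain}. Here and later we use the
entropy inequality
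\begin{align}\label{DV}
\mu(g)\le\log\mu'(e^g)+D_1(\mu\|\mu'),
\end{align}
valid for probability measures $\mu,\mu'$ on any space and bounded measurable $g$.
It is an equality if $\mu$ is proportional to $e^g\mu'$.

Let $\alpha=0$. For measurable $g>0$ with $\log g$ bounded, the identity of \cite{CifReg90} states that
\begin{align}\label{CR}
\BE\,\zeta(g)^{-\theta}=e^{-\theta\nu(\log g)}.
\end{align}
Put $F(\mu):=\log\mu(g)$. Then $m_{-\theta}(F)=\nu(\log g)$, while \eqref{DV} gives
$QF(\mu)\ge\mu(\log g)$ and hence $m_0(QF)\ge\nu(\log g)$. So equality holds in \eqref{main},
and $QF(\zeta)=\zeta(\log g)$ almost surely. If $g$ is not $\nu$-a.e.\ constant,
then neither $F(\zeta)$ nor $QF(\zeta)$ is almost surely constant.

For $\alpha>0$ the role of \eqref{CR} is played by the following identity. Let $h\colon\BX\to[-1/3,1/3]$
be measurable. For $\mu\in\bM$ we let $\kappa(\mu)$ be the solution $\kappa\in[2/3,4/3]$ of
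\begin{align}\label{kappa}
\int\big(\kappa-\mu\{x\}^\alpha h(x)\big)^{-1/\alpha}\,\mu(dx)=1.
\end{align}
The left-hand side is continuous and strictly decreasing in $\kappa$. It is at least $1$ for $\kappa=2/3$
and at most $1$ for $\kappa=4/3$. So the solution exists, is unique and is measurable in $\mu$.

\begin{proposition}\label{pequal} Assume that $\alpha>0$, that $\nu$ is diffuse and that $\nu(h)=0$.
Put $F:=\alpha^{-1}\log\kappa$. Then $m_\alpha(QF)=m_{-\theta}(F)=0$, and almost surely
\begin{align}\label{QF}
e^{\alpha QF(\zeta)}=1+\sum_x\zeta\{x\}^{1+\alpha}h(x).
\end{align}
\end{proposition}
{\em Proof.} We use the notation of \eqref{rep} and put $\tilde L:=L/\kappa(\xi)$.
The $X_n$ are almost surely distinct, so that \eqref{kappa} becomes
$\sum_n(Y_n/\tilde L-h(X_n))^{-1/\alpha}=1$. By monotonicity we have for $u>0$ that
$$
\{\tilde L\ge u\}=\Big\{\sum_n\big((Y_n/u-h(X_n))^+\big)^{-1/\alpha}\le 1\Big\}.
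$$
On this event $\eta$ has no point in $S:=\{(x,y):y\le u(1+h(x))\}$. The set $S$ has
intensity $u\,\nu(1+h)=u$. The restriction of $\eta$ to the complement of $S$ is independent of $\eta(S)$, and
the map $(x,y)\mapsto y/u-h(x)$ sends it to a homogeneous Poisson process of rate $u$ on $(1,\infty)$.
Hence $\BP(\tilde L\ge u)$ does not depend on $h$. The choice $h=0$ shows that $\tilde L\overset{d}{=}L$.
By \eqref{rep},
$$
\BE e^{-\theta F(\zeta)}=\frac{\BE\tilde L^a}{\BE L^a}=1 .
$$
If $\theta=0$, then $\alpha\,\BE F(\zeta)=\BE\log L-\BE\log\tilde L=0$. In either case $m_{-\theta}(F)=0$.

Now let $\mu$ be discrete and let $\mu\ll\mu'$. For each atom $x$ of $\mu$ we define $q_x>0$ by
$q_x^{-\alpha}=\kappa(\mu')\mu'\{x\}^{-\alpha}-h(x)$. By \eqref{kappa} we have $\sum_xq_x\le 1$, and
Jensen's inequality gives $\sum_x\mu\{x\}^{1+\alpha}q_x^{-\alpha}\ge 1$. Therefore
\begin{align*}
\exp\big[\alpha F(\mu')+\alpha D_{1+\alpha}(\mu\|\mu')\big]
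&=\sum_x\mu\{x\}^{1+\alpha}\big(q_x^{-\alpha}+h(x)\big)\\
&\ge 1+\sum_x\mu\{x\}^{1+\alpha}h(x).
\end{align*}
So the left-hand side of \eqref{QF} is at least the right-hand side. The latter has
expectation $1$, by \eqref{stick} and $\nu(h)=0$. The former has expectation at most $1$, by \eqref{main}.
Hence they agree almost surely.\qed

\bigskip

If $\nu(h^2)>0$, then the right-hand side of \eqref{QF} has positive variance, so that $QF(\zeta)$ is not constant
and is positive with positive probability. Since $F\ge QF$ and $m_{-\theta}(F)=0$, the variable $F(\zeta)$ is not constant either.
This completes the proof of Theorem \ref{tmain}.

\section{Transport and concentration}\label{stransport}

For probability measures $\Lambda_0,\Lambda_1$ on $\bM$ we define
$$
\mathcal T(\Lambda_0,\Lambda_1):=\inf\BE D_{1+\alpha}(\zeta_0\|\zeta_1),
$$
where the infimum is over all pairs $(\zeta_0,\zeta_1)$ with marginal distributions $\Lambda_0$ and $\Lambda_1$.

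\begin{theorem}\label{ttransport} Let $\theta>0$. Then the infimum is attained, and
\begin{align}\label{transport}
\mathcal T(\Lambda_0,\Lambda_1)\le\frac1\alpha D_1(\Lambda_0\|\Pi)+\frac1\theta D_1(\Lambda_1\|\Pi).
\end{align}
If $\alpha=0$, this is to be read with $\Lambda_0=\Pi$ and without the first term.
Equality holds if $\Lambda_0$ and $\Lambda_1$ are proportional to $e^{\alpha QF}\Pi$ and $e^{-\theta F}\Pi$,
where $F$ is any of the functions in Section \ref{sequal}.
\end{theorem}
{\em Proof.} We use the duality argument of \cite{BobkovGoetze99}. As in Section \ref{sproof} we can
assume that $\BX=\BK$, so that $\bM$ is compact and the cost is lower semicontinuous. By Kantorovich duality
\cite[Theorem 5.10]{Villani09}, the infimum is attained and equals the supremum of
$\Lambda_0(G)-\Lambda_1(F)$ over all continuous $F,G$ with $G\le QF$. By \eqref{DV},
\begin{align}\label{two}
\Lambda_0(QF)\le m_\alpha(QF)+\frac1\alpha D_1(\Lambda_0\|\Pi),\qquad
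-\Lambda_1(F)\le-m_{-\theta}(F)+\frac1\theta D_1(\Lambda_1\|\Pi).
\end{align}
Adding these inequalities and using \eqref{main} gives \eqref{transport}. For the measures in the last assertion we have
equality in \eqref{main} and in \eqref{two}, while every coupling has cost at least $\Lambda_0(QF)-\Lambda_1(F)$.\qed

\bigskip

Still assuming $\theta>0$, take a nonempty measurable $A\subset\bM$ and apply \eqref{main} to the function which
is $0$ on $A$ and $\infty$ elsewhere. Writing $D_r(\mu\|A):=\inf_{\mu'\in A}D_r(\mu\|\mu')$, we obtain
\begin{align*}
\BE e^{\alpha D_{1+\alpha}(\zeta\|A)}&\le\Pi(A)^{-\alpha/\theta}\quad\text{if }\alpha>0,\\
\Pi(A)&\le e^{-\theta\,\BE D_1(\zeta\|A)}\quad\text{if }\alpha=0.
\end{align*}
No convexity or regularity of $A$ is needed.

The {\em spherical Hellinger distance} on $\bM$ is
$d(\mu,\mu'):=\arccos\int\sqrt{gg'}\,d\lambda$, where $g,g'$ are densities of $\mu,\mu'$ with respect to $\lambda$.
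We have
\begin{align}\label{dist}
D_{1+\alpha}\ge D_{1/2}=-2\log\cos d\ge d^2.
\end{align}
Therefore \eqref{transport}, with $\Lambda_0=\Pi$, contains Talagrand's quadratic transport inequality for this distance.
The next result covers all parameters.

\begin{theorem}\label{tconc} Put $c:=\max\{\theta,\alpha\}$ if $\theta\ge 0$, and $c:=\theta+\alpha$ if $\theta<0$.
Let $F\colon\bM\to\R$ be measurable and $1$-Lipschitz with respect to $d$. Then
$$
\BP(F(\zeta)\ge\BE F(\zeta)+r)\le e^{-cr^2},\quad r\ge 0.
$$
\end{theorem}
{\em Proof.} The function $F$ is bounded, since $d\le\pi/2$. For $t>0$, \eqref{dist} gives
$Q(tF)\ge tF-t^2/4$. Hence \eqref{main} yields
\begin{align}\label{step}
m_{\alpha t}(F)\le m_{-\theta t}(F)+t/4.
\end{align}
We claim that $m_s(F)\le m_0(F)+s/(4c)$ for all $s>0$. If $\theta\ge 0$ and $\alpha>0$, then
\eqref{step} gives this bound with $\alpha$ in place of $c$. If $\theta>0$, we apply \eqref{step} to $-F$ and get
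$m_{\theta t}(F)\le m_{-\alpha t}(F)+t/4$, which gives the bound with $\theta$ in place of $c$.
If $\theta<0$, we put $\gamma:=-\theta/\alpha\in(0,1)$. Then \eqref{step} reads
$m_s(F)\le m_{\gamma s}(F)+s/(4\alpha)$, and iteration gives
$$
m_s(F)\le m_0(F)+\frac{s}{4\alpha(1-\gamma)}=m_0(F)+\frac{s}{4(\theta+\alpha)}.
$$
This proves the claim. Markov's inequality with $s=2cr$ finishes the proof.\qed

\begin{remark}\rm Given $n$ observations, the posterior of a Dirichlet process is a Dirichlet process with
total parameter mass $\theta+n$; see \cite{Ferguson73}. Hence Theorems \ref{ttransport} and \ref{tconc} hold for the posterior with
$\theta+n$ in place of $\theta$, whatever the data and the phase space.
\end{remark}

\section{An entropy inequality}\label{sentropy}

Let $\theta>0$, and let $G$ be a cylinder function with $\nabla_xG(\mu)\le\theta$ for all $x\in\BX$ and $\mu\in\bM$. Then
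$$
\mu^G(dx):=\big(1-\theta^{-1}\nabla_xG(\mu)\big)\,\mu(dx)
$$
is a probability measure. Gradient restrictions of a similar kind appear in \cite{BobkovLedoux97} for the
exponential distribution.

\begin{theorem}\label{tentropy} Let $\theta$ and $G$ be as above and put $\beta:=1/(1+\alpha)$. Then
\begin{align}\label{entropy}
\Ent\big(e^{G(\zeta)}\big)\le\theta\,\BE\,e^{G(\zeta)}D_\beta(\zeta^G\|\zeta).
\end{align}
In particular \eqref{LSI} holds for every Pitman-Yor process with $\theta>0$. If $\alpha=0$, then
equality holds in \eqref{entropy} for $G(\mu)=-\theta\log\mu(g)$, where $g>0$ is any simple function.
\end{theorem}
{\em Proof.} By projecting onto the partition which defines $G$, and discarding its $\nu$-null sets,
we can assume that $\BX$ is finite and that $\nu$ charges every point. Then $J(\mu):=D_\beta(\mu^G\|\mu)$ is continuous on $\bM$.

Let $\alpha>0$. We use the setting of Section \ref{sPoisson}, where now $a>0$, and put
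$\tN(y):=N(y)\exp[G(\mu_y)/a]$. Fix $z,y'\in C$ and abbreviate
$$
p:=p(z),\qquad p':=p(y'),\qquad w_k:=1-\theta^{-1}\nabla_{x_k}G(\mu_z)\ge 0 .
$$
Differentiation gives $z_k\partial_k\log N(z)=p_k$ and $z_k\partial_k\mu_z=-\alpha^{-1}p_k(\delta_{x_k}-\mu_z)$.
Hence $z_k\partial_k\log\tN(z)=p_kw_k$. By H\"older's inequality and $\sum_kp'_k=1$,
\begin{align}\notag
\frac{\langle\nabla\tN(z),y'\rangle}{N(y')}
&=e^{G(\mu_z)/a}\sum_kp_kw_k\Big(\frac{p_k}{p'_k}\Big)^\alpha\\ \label{Holder}
&\ge e^{G(\mu_z)/a}\Big(\sum_kp_kw_k^\beta\Big)^{1/\beta}
=\exp\big[G(\mu_z)/a-\alpha J(\mu_z)\big].
\end{align}
Define $U:=\ell-a\log\tN$ and $V:=\ell-a\log N$. Using the homogeneity of $\tN$, the inequality $1-s\le-\log s$ and
\eqref{Holder}, we obtain
\begin{align}\notag
U(z)+\langle\nabla U(z),y'-z\rangle-V(y')
&=a\log\frac{N(y')}{\tN(z)}+a\Big(1-\frac{\langle\nabla\tN(z),y'\rangle}{\tN(z)}\Big)\\ \label{tangent}
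&\le\theta J(\mu_z)-G(\mu_z)=:S(z).
\end{align}

Following \cite{BobkovLedoux00}, we now differentiate the Pr\'ekopa-Leindler inequality. Let $B\subset C$ be compact
and convex with nonempty interior. For $y,y'\in B$ and $t\in(0,1/2)$ put $z:=(1-t)y+ty'$. Taylor's formula at $z$ and
\eqref{tangent} give
$$
(1-t)U(y)+tV(y')\ge U(z)-tS(z)-bt^2,
$$
where $b$ does not depend on $y$, $y'$ or $t$. Hence the Pr\'ekopa-Leindler inequality shows that
$$
\int_Be^{-U+tS+bt^2}\,dz\ge\Big(\int_Be^{-U}\,dz\Big)^{1-t}\Big(\int_Be^{-V}\,dz\Big)^t.
$$
We compare the derivatives at $t=0$ and then let $B$ increase to $C$, using that $S$ is bounded. The result is
$$
\frac{\int_CSe^{-U}\,dz}{\int_Ce^{-U}\,dz}\ge\log\frac{\int_Ce^{-V}\,dz}{\int_Ce^{-U}\,dz}.
$$
We have $e^{-U(z)}=e^{G(\mu_z)}e^{-V(z)}$, and $\Pi_n$ is the image of the normalized measure $e^{-V}dz$ under $z\mapsto\mu_z$.
So this is \eqref{entropy} with $\Pi_n$ in place of $\Pi$, and Lemma \ref{lapprox} gives \eqref{entropy}.
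For $\alpha=0$ we apply the result with $\alpha_k\downarrow 0$, use $D_\beta\le D_1$, and appeal to Lemma \ref{lapprox} again.

Since $w\log w\le w(w-1)$ for $w\ge 0$, we have
$$
D_\beta(\mu^G\|\mu)\le D_1(\mu^G\|\mu)\le\theta^{-2}\int(\nabla_xG(\mu))^2\,\mu(dx),
$$
which gives \eqref{LSI}. Finally let $\alpha=0$ and $G(\mu)=-\theta\log\mu(g)$. Then $\mu^G=g\mu/\mu(g)$ and
$$
\theta D_1(\mu^G\|\mu)=G(\mu)+\theta\mu(g\log g)/\mu(g).
$$
We apply \eqref{CR} to $g^t$ and differentiate at $t=1$. This shows that
$$
\theta\,\BE\,e^{G(\zeta)}\zeta(g\log g)/\zeta(g)=\theta\nu(\log g)\,\BE e^{G(\zeta)}
=-\BE e^{G(\zeta)}\log\BE e^{G(\zeta)},
$$
which is the asserted equality.\qed

\begin{remark}\rm We do not claim that the constant in \eqref{entropy} is optimal for $\alpha>0$, and we have
no version of Theorem \ref{tentropy} for $\theta\le 0$. We have also not determined all cases of equality in Theorem \ref{tmain}.
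\end{remark}

\section{A characterization of the Dirichlet process}\label{schar}

In this section $\zeta$ is an arbitrary random probability measure on $\BX$ with intensity measure $\nu:=\BE\zeta$,
and $Q$ is defined by \eqref{Q} with $\alpha=0$. We show that the Dirichlet process is the most dispersed random measure which
satisfies our inequality. The argument is modelled on the characterization of the normal distribution in \cite{BorovkovUtev84}.

\begin{theorem}\label{tchar} Let $\theta>0$ and assume that
\begin{align}\label{hyp}
\BE\,QF(\zeta)\le-\theta^{-1}\log\BE e^{-\theta F(\zeta)}
\end{align}
for all cylinder functions $F$. Then
\begin{align}\label{var}
\Var\zeta(B)\le\frac{\nu(B)(1-\nu(B))}{\theta+1},\quad B\in\cX.
\end{align}
Moreover, $\zeta$ is a Dirichlet process with parameter measure $\theta\nu$ if and only if \eqref{hyp} holds and
\eqref{var} is an equality for all $B\in\cX$.
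\end{theorem}
{\em Proof.} A Dirichlet process satisfies \eqref{hyp} by Theorem \ref{tmain}. Its Beta marginals give equality in \eqref{var}.

Assume \eqref{hyp} and let $F$ be a cylinder function. By Taylor's formula and Pinsker's inequality there is a $b>0$ such that
$$
F(\mu')\ge F(\mu)+\mu'(\nabla F(\mu))-bD_1(\mu\|\mu'),\quad\mu,\mu'\in\bM.
$$
For measurable $g$ with $|g|\le 1/2$, \eqref{DV} gives $\mu'(g)+D_1(\mu\|\mu')\ge\mu(\log(1+g))$.
Hence we have for small $\varepsilon>0$, with $\delta:=1-b\varepsilon$ and uniformly in $\mu$, that
\begin{align*}
Q(\varepsilon F)(\mu)&\ge\varepsilon F(\mu)+\delta\int\log\big(1+\varepsilon\delta^{-1}\nabla_xF(\mu)\big)\,\mu(dx)\\
&=\varepsilon F(\mu)-\frac{\varepsilon^2}{2}\int(\nabla_xF(\mu))^2\,\mu(dx)+O(\varepsilon^3).
\end{align*}
We insert this into \eqref{hyp} and compare the terms of order $\varepsilon^2$. This shows that the quadratic form
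$$
q(F):=\BE\int(\nabla_xF(\zeta))^2\,\zeta(dx)-\theta\Var F(\zeta)
$$
is nonnegative on the linear space of cylinder functions, which is \eqref{Poincare}. For $F_B(\mu):=\mu(B)$ we have
$$
q(F_B)=\nu(B)(1-\nu(B))-(\theta+1)\Var\zeta(B),
$$
and \eqref{var} follows.

Assume now that $q(F_B)=0$ for all $B\in\cX$. By the Cauchy-Schwarz inequality, $F_B$ is $q$-orthogonal to
every cylinder function $F$, that is
\begin{align}\label{ibp}
\BE\int_B\nabla_xF(\zeta)\,\zeta(dx)=\theta\,\BE F(\zeta)(\zeta(B)-\nu(B)).
\end{align}
Let $B_1,\ldots,B_m$ be a measurable partition of $\BX$. For $k\in\N_0^m$ we put
$c(k):=\BE\prod_i\zeta(B_i)^{k_i}$ and $|k|:=k_1+\cdots+k_m$. Taking $F(\mu)=\prod_i\mu(B_i)^{k_i}$ and $B=B_j$ in
\eqref{ibp} yields
$$
(\theta+|k|)\,c(k+e_j)=(\theta\nu(B_j)+k_j)\,c(k),
$$
where $e_j$ is the $j$-th unit vector. Together with $c(0)=1$, this recursion determines all the moments $c(k)$.
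It is also satisfied by the moments of the Dirichlet distribution with parameters $\theta\nu(B_1),\ldots,\theta\nu(B_m)$.
Hence $(\zeta(B_1),\ldots,\zeta(B_m))$ has this distribution.\qed

\end{document}
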